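\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=35mm,bottom=25mm,left=25mm,right=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Unobstructed Artinian monomial ideals]{The unobstructed Artinian monomial ideals\\ in any number of variables}
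\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which monomial ideals are smooth points of the Hilbert scheme of
points of affine $n$-space, for every $n$ and over every field. This was known
for $n\le 3$. Smoothness is decided by pairs of rectangles in the staircase.
The smooth ideals are exactly those obtained from ideals in one variable by
sums in disjoint sets of variables and links by pure powers. Those containing
the squares of the variables correspond to read-once Boolean functions.
As applications we find all strongly unobstructed letterplace ideals, and we
show that for fixed $n\ge2$ the number of smooth monomial points of colength
$d$ is $\exp(\Theta(\sqrt d))$.
\end{abstract}

\maketitle

\section{Introduction}

Every ideal degenerates to a monomial ideal, and singularities can only get
worse under degeneration. One therefore expects a Hilbert scheme to be singular
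at its monomial points. The exceptions are valuable, since all their
deformations fit into one family over a smooth base. G.~Fl{\o}ystad and
A.~Nematbakhsh \cite{FN} found a large class of exceptions, the quadratic
letterplace ideals of rooted trees, and obtained new rigid ideals from them.
This raises a basic question: can one say exactly {\it which} monomial ideals
are unobstructed? We answer it for all monomial ideals of finite colength.

\medskip
\noindent{\it The setting.}
Monomial ideals of colength $d$ in $\kk[x_1,\dots,x_n]$ are the torus-fixed
points of the Hilbert scheme $\Hilb^d(\Aff^n)$. Such an ideal is recorded by
its staircase $\la\subseteq\NN^n$, the set of exponents of the monomials
outside it. For $n=2,3,4$ the staircases are the partitions, plane partitions
and solid partitions of $d$.

\medskip
\noindent{\it Results.}
Theorem \ref{thm:main} shows that each of the following is equivalent to
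smoothness of the Hilbert scheme at a monomial ideal.
\begin{itemize}
\item The staircase has no {\it crossing}. A crossing is a rectangle, with sides
in two coordinate directions, that has exactly three corners in $\la$, and that
has exactly one corner in $\la$ after a translation in the other directions.
\item The ideal is built from ideals in one variable by two operations: the
{\it sum} of ideals in disjoint sets of variables, and the {\it link} with
respect to powers of the variables.
\item No torus weight of the tangent space has {\it two negative coordinates}.
\end{itemize}
We use this to classify the strongly unobstructed letterplace ideals
(Corollary \ref{cor:letterplace}). We also show that for $n\ge3$ the proportion
of smooth points among the monomial points is at most $\exp(-c\,d^{1-1/n})$
for large $d$, where $c>0$ depends only on $n$ (Theorem \ref{thm:count}).

\medskip
\noindent{\it Two and three variables.}
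The Hilbert scheme of the plane is smooth by J.~Fogarty \cite{Fog}, and
M.~Haiman \cite{Hai} gave a combinatorial proof at the monomial points.
In three variables M.~Huibregtse \cite{Hui} proved that the smooth staircases
are what he calls compound boxes. R.~Ramkumar and A.~Sammartano \cite{RS} split
the tangent space according to the signs of the weights, and obtained the third
criterion above for $n=3$ from Serre duality. Together with J.~Jelisiejew
\cite{JRS} they showed that a monomial ideal in three variables is smooth if
and only if it is licci, that is, in the linkage class of a complete
intersection. They also gave a test in terms of triples of socle monomials.

\medskip
\noindent{\it Four or more variables.}
Huibregtse gave necessary conditions and sufficient conditions for all $n$. He
also showed, with unions of two boxes, that his description in three variables
fails for $n\ge4$. In this range Serre duality no longer controls the tangent
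space in the way used in \cite{RS}, and smooth monomial ideals need not be licci.
To our knowledge no classification was known for any $n\ge4$.

\medskip
\noindent{\it Read-once functions.}
A staircase in the unit cube is the zero set of a monotone Boolean function.
V.~Gurvich \cite{Gur} characterized the functions that have a formula in which
no variable is repeated, see also \cite{KLNSW}. It turns out that these give
the smooth points. The combinatorial core of this article, Theorem
\ref{thm:split}, extends his theorem from the cube to an arbitrary product of
chains. The obvious extension of his condition does not suffice
(Subsection \ref{ex:socle}), and crossings are what replaces it.

\medskip
\noindent{\it Linkage and rigid ideals.}
That linkage preserves good deformation properties goes back to R.-O.~Buchweitz
\cite{Buc}. It is developed for Hilbert schemes of points in \cite{JRS}.
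J.~Herzog \cite{Her} showed how unobstructed algebras lead to rigid ones. In
this way every ideal in our classification deforms to a rigid ideal, as the
ideals of \cite{FN} do.

\medskip
\noindent{\it Organization.}
Section 2 fixes notation, Section 3 states the classification, and Section 4
gives examples. The next four sections each prove one implication.
Section 5 shows that the weights at a smooth point have only one negative
coordinate. Section 6 constructs a weight with two negative coordinates from a
crossing. Section 7 decomposes the staircases without crossings, and Section 8
shows that the two operations preserve smoothness. Section 9 contains the
applications and a conjecture.

\section{Staircases of monomial ideals}

Let $\kk$ be a field and $S=\kk[x_1,\dots,x_n]$. We write $\NN=\{0,1,2,\dots\}$,
order $\ZZ^n$ componentwise, and denote the unit vectors by $e_i$.
A {\it staircase} is a finite set $\la\subseteq\NN^n$, possibly empty, such that
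$0\le v\le u$ and $u\in\la$ imply $v\in\la$. Put
\[ I_\la=(x^u : u\notin\la),\qquad A_\la=S/I_\la,\qquad d=|\la|. \]
The tangent space of $\Hilb^d(\Aff^n)$ at $I_\la$ is
\[ T(\la)=\Hom_S(I_\la,A_\la)=\bigoplus_{c\in\ZZ^n}T(\la)_c . \]
An element of degree $c$ sends $x^u$ to a scalar multiple of $x^{u+c}$, which is
read as zero when $u+c\notin\la$.

We call $I_\la$ {\it unobstructed} if the Hilbert scheme is smooth at $I_\la$.
A monomial ideal is a limit of ideals of $d$ distinct points, so it lies on a
component of dimension $nd$, see \cite[Section 2.4]{Hui}. Hence
\begin{equation}\label{eq:dim}
\dim T(\la)\ge nd,\quad\text{with equality if and only if $I_\la$ is
unobstructed.}
\end{equation}
Smoothness and the dimensions of the spaces $T(\la)_c$ do not change under
field extension. We therefore assume that $\kk$ is algebraically closed.

\section{The classification}

Choose two indices $i\ne j$ and natural numbers $a<a'$ and $b<b'$. Choose also
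values $w\in\NN^{n-2}$ for the other coordinates. The four points $u$ with
\[ u_i\in\{a,a'\},\qquad u_j\in\{b,b'\},\qquad (u_l)_{l\ne i,j}=w \]
form a {\it rectangle} in the directions $i,j$. Two rectangles are {\it aligned}
if they have the same $i,j,a,a',b,b'$.

\begin{definition}
A {\it crossing} of a staircase $\la$ is a pair of aligned rectangles, one with
exactly three points in $\la$ and the other with exactly one point in $\la$.
\end{definition}

If we mark the points of $\la$ by $\bullet$, a crossing looks as follows:
\[
\begin{array}{c|cc} b'&\bullet&\circ\\ b&\bullet&\bullet\\ \hline &a&a'\end{array}
\quad\text{at } w,\qquad\qquad
\begin{array}{c|cc} b'&\circ&\circ\\ b&\bullet&\circ\\ \hline &a&a'\end{array}
\quad\text{at } w'.
\]

We use two operations on staircases.
\begin{itemize}
\item If $\la$ and $\mu$ are staircases in disjoint sets of variables, their
{\it product} $\la\times\mu$ is a staircase. Its ideal is generated by $I_\la$
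and $I_\mu$.
\item Let $B=\{u : 0\le u\le m\}$ be any box containing $\la$. The
{\it complement} of $\la$ in $B$ is the staircase
\[ \la^B=\{m-u : u\in B\setminus\la\}. \]
Its ideal is the link $(x_1^{m_1+1},\dots,x_n^{m_n+1}):I_\la$. We have
$(\la^B)^B=\la$.
\end{itemize}

\begin{definition}
The {\it box-constructible} staircases form the smallest class that contains
all staircases in one variable and is closed under products and complements.
\end{definition}

\begin{theorem}\label{thm:main}
For a staircase $\la\subseteq\NN^n$ with $d$ elements the following are
equivalent.
\begin{itemize}
\item[(a)] The ideal $I_\la$ is a smooth point of $\Hilb^d(\Aff^n)$.
\item[(b)] $\dim T(\la)=nd$.
\item[(c)] $T(\la)_c=0$ whenever $c$ has at least two negative coordinates.
\item[(d)] The staircase $\la$ has no crossing.
\item[(e)] The staircase $\la$ is box-constructible.
\end{itemize}
\end{theorem}

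The proof is completed at the end of Section \ref{sec:links}.

\section{Examples}

\subsection{Few variables}
For $n=2$ aligned rectangles are equal. So there are no crossings, in agreement
with Fogarty's theorem. The ideal $(x,y,z)^2$ has a crossing: the rectangle
$\{1,x,y,xy\}$ has three monomials outside the ideal, and its multiple by $z$
has one.

\subsection{Edge ideals plus squares}\label{ex:graphs}
Let $G$ be a graph on $\{1,\dots,n\}$ and
\[ I=(x_1^2,\dots,x_n^2)+(x_ix_j : ij \text{ an edge of } G). \]
The staircase consists of the independent sets. A rectangle in the directions
$i,j$ with exactly three points in the staircase exists if and only if $ij$ is
an edge, and it then has $a=b=0$ and $a'=b'=1$. An aligned rectangle with
exactly one point is given by an independent set that avoids $i,j$ and contains
a neighbour of each. Thus there is a crossing if and only if $G$ contains a
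triangle or an induced path on four vertices.

A connected graph with neither has no odd cycle and has diameter at most two.
So $I$ is unobstructed if and only if every component of $G$ is a vertex or a
complete bipartite graph.

\subsection{Unobstructed ideals that are not licci}
The staircase of $(x,y)^3+(z,w)^3$ is a product of two plane staircases. Its
complement in the box $\{0,1,2\}^4$ has the ideal
\[ (x^3,y^3,z^3,w^3)+(x,y)^2(z,w)^2 , \]
which is therefore a smooth point of $\Hilb^{45}(\Aff^4)$. This staircase is
neither a product nor a union of two boxes. The minimal generators other than
the pure powers generate an ideal of height two, so the ideal is not licci by
the criterion of C.~Huneke and B.~Ulrich \cite{HU}.

\subsection{Generators and socle do not suffice}\label{ex:socle}
Sending one minimal generator $x^g$ to a socle monomial $x^s$, and the other
generators to zero, defines a tangent vector. If $g_i>s_i$ for two indices $i$,
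the ideal is obstructed \cite[Section 5.2]{Hui}. In the unit cube, the absence
of such pairs is Gurvich's condition. In general this test misses singular
points. The ideal
\[ (x^3,\,y^2,\,z^2,\,w^2,\,x^2y,\,xw,\,zw) \]
has the socle monomials $yw$, $x^2z$ and $xyz$, and each generator exceeds each
of them in exactly one exponent. But the rectangle $\{1,x^2,w,x^2w\}$ and its
multiple by $yz$ form a crossing.

\section{The fine grading on the tangent space}

Huibregtse \cite[Section 4]{Hui}, extending \cite{Hai}, constructed $nd$
independent cotangent vectors whose weights have a single negative coordinate.
We include a short proof of this bound by semicontinuity.

\begin{proposition}\label{pro:single}
For each $i$, the sum of the dimensions of the spaces $T(\la)_c$ with $c_i<0$
and $c_j\ge0$ for all $j\ne i$ is at least $d$.
\end{proposition}

\begin{proof}
If $c\ge0$ and $u\notin\la$, then $u+c\notin\la$. So $T(\la)_c=0$ for $c\ge0$,
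and we may drop the condition $c_i<0$.

Take $i=n$ and write $z=x_n$. Grade $S[t]$ by $\ZZ^{n-1}$, with $z$ and $t$ in
degree zero. For $v\in\NN^{n-1}$ let $h(v)$ be the number of $l$ with
$(v,l)\in\la$. Choose distinct $\alpha_0,\alpha_1,\ldots\in\kk$ and put
\[ f_v=\prod_{0\le l<h(v)}(z-\alpha_lt),\qquad
\cI=\bigoplus_{v\in\NN^{n-1}}x^vf_v\,\kk[z,t]. \]
If $v\le v'$, then $f_{v'}$ divides $f_v$. So $\cI$ is a homogeneous ideal of
$S[t]$. The quotient $\cA=S[t]/\cI$ is free of rank $d$ over $\kk[t]$, with a
homogeneous basis. Write $\cI_\tau$ and $\cA_\tau$ for the fibres at $t=\tau$.
Then $\cI_0=I_\la$.

Choose a finite homogeneous free presentation $F_1\to F_0\to\cI\to0$. By
flatness it specializes to a presentation of each $\cI_\tau$. Hence
$\Hom_S(\cI_\tau,\cA_\tau)_{\ge0}$ is the kernel of the specialization at $\tau$
of
\[ \Hom(F_0,\cA)_{\ge0}\longrightarrow\Hom(F_1,\cA)_{\ge0}. \]
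This is a map of free $\kk[t]$-modules of finite rank, so the kernel at
$\tau=0$ is at least as large as the kernel at a general $\tau$.

Let $\tau\ne0$. The derivation $\partial/\partial z$ induces a homomorphism
$\cI_\tau\to\cA_\tau$ of degree zero. It sends $f_0$ to a unit, because $f_0$
has distinct roots. Its multiples by elements of $\cA_\tau$ therefore form a
subspace of dimension $d$ in $\Hom_S(\cI_\tau,\cA_\tau)_{\ge0}$.
\end{proof}

The $n$ sets of degrees in the proposition are disjoint, which gives the
following.

\begin{corollary}\label{cor:bc}
If $\dim T(\la)=nd$, then $T(\la)_c=0$ whenever $c$ has at least two negative
coordinates.
\end{corollary}

\section{First order deformations from a crossing}

We show that a crossing in the directions $i,j$ gives a tangent vector whose
degree is negative in both directions. We first construct a map between the two
plane slices that contain the rectangles.

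\begin{lemma}\label{lem:plane}
Let $\mu,\nu\subseteq\NN^2$ be staircases, and $R=\kk[x_1,x_2]$. Suppose that
$\{a,a'\}\times\{b,b'\}$ has exactly three points in $\mu$ and exactly one in
$\nu$. Then there is a nonzero $R$-linear map $I_\mu\to R/I_\nu$ that is
homogeneous of degree $(-p,-q)$ for some $p,q\ge1$.
\end{lemma}

\begin{proof}
Put
\[ U=\{u\in\NN^2\setminus\mu : u\le(a',b')\},\qquad
V=\{v\in\nu : v\ge(a,b)\}. \]
The points $(a,b')$ and $(a',b)$ lie in $\mu$ and not in $\nu$. Therefore
\begin{equation}\label{eq:window}
u_1>a,\ u_2>b\ \text{ for } u\in U,\qquad
v_1<a',\ v_2<b'\ \text{ for } v\in V.
\end{equation}
For a pair $s=(p,q)$ of positive integers let $D_s=\{u\in U : u-s\in V\}$. For
$s=(a'-a,b'-b)$ this set contains $(a',b')$. Choose $s=(p,q)$ minimal among the
pairs of positive integers with $D_s\ne\emptyset$. Define a nonzero $\kk$-linear
map $\varphi:I_\mu\to R/I_\nu$ by
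\[ \varphi(x^u)=\begin{cases} x^{u-s}&\text{if } u\in D_s,\\
0&\text{otherwise.}\end{cases} \]
By symmetry it is enough to show that $\varphi$ commutes with $x_1$. Let
$u\in\NN^2\setminus\mu$ and $u^+=u+e_1$. We must show that
\begin{equation}\label{eq:linear}
u^+\in D_s\iff u\in D_s\ \text{ and }\ u^+-s\in\nu .
\end{equation}
If either side holds, then $u\in U$ and $u-(p-1,q)=u^+-s\in V$. By the
minimality of $s$ we then have $p=1$.

Suppose the left side holds. The point $u-s$ has first coordinate
$u_1-1\ge a$ by \eqref{eq:window}. It has the same second coordinate as
$u^+-s\in V$ and lies below that point. So $u-s\in V$, and the right side holds.

Suppose the right side holds. The first coordinate of $u^+-s\in V$ is $u_1$, so
$u_1<a'$ by \eqref{eq:window}. Hence $u^+\in U$, and $u^+\in D_s$.
\end{proof}

\begin{proposition}\label{pro:cd}
If $\la$ has a crossing in the directions $i,j$, then $T(\la)_c\ne0$ for some
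$c$ with $c_i<0$ and $c_j<0$.
\end{proposition}

\begin{proof}
Take $(i,j)=(1,2)$ and $R=\kk[x_1,x_2]$. For $w\in\NN^{n-2}$ let
$\la_w=\{v\in\NN^2 : (v,w)\in\la\}$. As $R$-modules,
\[ I_\la=\bigoplus_w I_{\la_w}x^w,\qquad
A_\la=\bigoplus_w (R/I_{\la_w})\,x^w . \]
Apply Lemma \ref{lem:plane} to the two slices containing the crossing, and
extend the resulting map by zero on the other summands. We obtain a nonzero
$R$-linear map $I_\la\to A_\la$ that is $\ZZ^n$-homogeneous of a degree
$(-p,-q,c_3,\dots,c_n)$, with $p,q\ge1$.

Fix $p,q$ and consider all nonzero maps of this kind. The degree $c$ of such a
map satisfies $u+c\in\la$ for some $u\ge0$, so $c_3+\dots+c_n$ is bounded above.
Choose a map $\psi$ for which this sum is maximal. For $l\ge3$ the map
\[ f\longmapsto x_l\psi(f)-\psi(x_lf) \]
is $R$-linear and homogeneous of degree $\deg\psi+e_l$. It is zero by
maximality. Hence $\psi$ is $S$-linear.
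\end{proof}

\section{Decomposing staircases without crossings}\label{sec:decomp}

\subsection{Monotone functions on a box}
Let $B=\prod_{i\in X}C_i$ be a product of finitely many finite nonempty chains.
We call the elements of $C_i$ {\it levels}, and denote the least and greatest
by $0$ and $m_i$. For $Y\subseteq X$ put $B_Y=\prod_{i\in Y}C_i$. We write
$u[i\mapsto r]$ for the point obtained from $u$ by changing its $i$th coordinate
to $r$.

Let $f:B\to\{0,1\}$ be monotone. A rectangle in $B$ is an {\it AND-rectangle} if
$f$ takes the value $1$ on it exactly once. It is an {\it OR-rectangle} if $f$
takes the value $1$ exactly three times. We call $f$ {\it uncrossed} if no
AND-rectangle is aligned with an OR-rectangle. This property passes to the
restriction of $f$ to any product of subchains.

The {\it dual} $f^*$ is the function $1-f$ on $B$ with the order reversed.
Duality interchanges the two kinds of rectangles, and it interchanges $\vee$
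and $\wedge$. In particular $f^*$ is uncrossed if $f$ is.

A staircase $\la$ in a box $B\subseteq\NN^n$ gives the function $f$ with zero
set $\la$. Under the reflection $u\mapsto m-u$ the dual function corresponds to
$\la^B$. Both rectangles of a crossing of $\la$ lie in $B$, since each
coordinate value involved occurs at a point of $\la$. So $\la$ has no crossing
if and only if $f$ is uncrossed.

\begin{definition}
The function $f$ is {\it tight} if for every $i\in X$,
\[ f(0[i\mapsto m_i])=0\qquad\text{and}\qquad f(m[i\mapsto 0])=1 . \]
\end{definition}

This says that $f$ is not identically $1$ on any top face of $B$, and not
identically $0$ on any bottom face. A tight function is nonconstant, and its
dual is tight.

\begin{theorem}\label{thm:split}
Let $f$ be uncrossed and tight. Then there is a partition $X=Y\sqcup Z$, and
there are nonconstant monotone functions $g$ on $B_Y$ and $h$ on $B_Z$, such
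that $f=g\vee h$ or $f=g\wedge h$.
\end{theorem}

We prove this by induction on the number of levels, starting from the Boolean
case.

\subsection{The Boolean case}
Let $f$ be a nonconstant monotone function on $\{0,1\}^X$. A {\it minterm} is a
minimal set of variables that forces $f=1$ when they are all set to $1$. A
{\it maxterm} is a minimal set of variables that forces $f=0$ when they are all
set to $0$. Every minterm meets every maxterm. The function is {\it read-once}
if it is given by a formula in $\vee$ and $\wedge$ in which each variable occurs
at most once.

\begin{theorem}[Gurvich \cite{Gur}, see also \cite{KLNSW}]\label{thm:gurvich}
A nonconstant monotone Boolean function is read-once if and only if every
minterm meets every maxterm in exactly one variable.
\end{theorem}

\begin{lemma}\label{lem:boolean}
A nonconstant uncrossed Boolean function is read-once.
\end{lemma}

\begin{proof}
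Suppose that a minterm $M$ and a maxterm $N$ both contain $i\ne j$. By the
minimality of $M$, the rectangle in the directions $i,j$ through the indicator
vector of $M$ is an AND-rectangle. By the minimality of $N$, the one through the
indicator vector of $X\setminus N$ is an OR-rectangle. They are aligned, a
contradiction. Now apply Theorem \ref{thm:gurvich}.
\end{proof}

\subsection{Adding a level}

\begin{proof}[Proof of Theorem \ref{thm:split}]
We use induction on $\sum_i|C_i|$. Suppose first that every chain has at most
two elements. By Lemma \ref{lem:boolean} the function has a read-once formula.
This is not a single variable, since $f$ is tight. The outermost operation of
the formula gives the decomposition, with the unused variables put in $Y$.

Now suppose that some chain $C_s$ has a level $\ell$ with $0<\ell<m_s$. The
restriction of $f$ obtained by deleting this level is uncrossed and tight, so it
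decomposes. After passing to the dual if necessary, we may assume that it has
the form $g\vee h$ with $s\in Y$. Move to $Y$ all variables on which $h$ does
not depend. Write the points of $B$ as $(t,y,z)$, with $t\in C_s$,
$y\in B_{Y\setminus\{s\}}$ and $z\in B_Z$. Then
\begin{equation}\label{eq:or}
f(t,y,z)=g(t,y)\vee h(z)\qquad\text{for } t\ne\ell .
\end{equation}
Put $f_y(z)=f(\ell,y,z)$. Comparison with $t=0$ shows that $f_y\ge h$.

We claim that every $f_y$ equals $h$ or the constant function $1$. This will
prove the theorem. Indeed $h(0)=0$, so the claim and \eqref{eq:or} give
$f(t,y,z)=f(t,y,0)\vee h(z)$ on all of $B$, and the function $f(t,y,0)$ extends
$g$.

Suppose that the claim fails at $\bar y$. Choose $y\le\bar y$ minimal with
$f_y\ne h$. Since $f_y\le f_{\bar y}$, we have $f_y(0)=0$. Choose $z$ minimal
with $f_y(z)=1$ and $h(z)=0$. Then $z\ne0$, and $f_y$ vanishes at every point
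strictly below $z$. We construct a crossing in three steps.

\smallskip
\noindent 1. {\it A direction in $Y$.}
We have $f(m_s,y,z)=1$ and $h(z)=0$, so $g(m_s,y)=1$. Tightness gives
$g(m_s,0)=0$. Pass from $0$ to $y$ by changing one coordinate at a time. We find
an index $i\in Y\setminus\{s\}$ with $y_i>0$, and a point $y'$, such that
\begin{equation}\label{eq:dirY}
g(m_s,y'[i\mapsto0])=0,\qquad g(m_s,y'[i\mapsto y_i])=1 .
\end{equation}

\smallskip
\noindent 2. {\it A direction in $Z$.}
We find an index $j\in Z$, a level $r\ge z_j>0$ and a point $z'$ such that
\begin{equation}\label{eq:dirZ}
h(z'[j\mapsto0])=0,\qquad h(z'[j\mapsto r])=1,\qquad h(z[j\mapsto r])=0 .
\end{equation}
If the first two equations can be met with $r=z_j>0$ for some $j$, we are done,
since the third is then $h(z)=0$.

Otherwise, for every $l\in Z$, changing the $l$th coordinate of a point from
$z_l$ to $0$ never changes the value of $h$. Take any $j$ with $z_j>0$, and let
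$r=m_j$. The first two equations hold for some $z'$, because $h$ is monotone and
depends on the variable $j$. Changing the other coordinates of $z[j\mapsto r]$
to $0$ one at a time gives
\[ h(z[j\mapsto r])=h(0[j\mapsto m_j])\le f(0,0,0[j\mapsto m_j])=0, \]
where the last equality is tightness.

\smallskip
\noindent 3. {\it The rectangles.}
Consider rectangles in the directions $i,j$ with the levels
$\{0,y_i\}\times\{0,r\}$. First take the other coordinates from $(m_s,y',z')$.
By \eqref{eq:or}, \eqref{eq:dirY} and \eqref{eq:dirZ} this is an OR-rectangle.

Next take the other coordinates from $(\ell,y,z)$. By the minimality of $y$ we
have $f_{y[i\mapsto0]}=h$. So by \eqref{eq:dirZ} the function $f$ vanishes at the
two points with $i$th coordinate $0$. At the other two points its values are
$f_y(z[j\mapsto0])=0$ and $f_y(z[j\mapsto r])=1$. This is an AND-rectangle,
contrary to the assumption that $f$ is uncrossed.
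\end{proof}

\begin{corollary}\label{cor:de}
A staircase without crossings is box-constructible.
\end{corollary}

\begin{proof}
Let $\la\subseteq B=\{u:0\le u\le m\}$ have no crossing, and let $f$ be its
function. We use induction on $n+\sum_im_i$. If $f$ is constant, then $\la$ is
a product of staircases in one variable. So assume that $f$ is nonconstant.

If $f(m_ie_i)=1$ for some $i$, then $m_i>0$ and $\la$ lies in the smaller box
with corner $m-e_i$. So $\la$ is box-constructible by induction. If
$f(m-m_ie_i)=0$ for some $i$, the same argument applies to $\la^B$, and $\la$ is
the complement of $\la^B$.

In the remaining case $f$ is tight. By Theorem \ref{thm:split}, either $\la$ or
$\la^B$ is a product of two nonempty staircases in fewer variables. The factors
are slices of the product, so they have no crossings. They are
box-constructible by induction, and then so is $\la$.
\end{proof}

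\begin{remark}
In Theorem \ref{thm:split}, tightness forces each of $g$ and $h$ to depend on at
least two variables. So for $n\le3$ the last case of the proof never occurs,
and links alone lead to a box. This recovers the theorem of \cite{JRS} that
smooth monomial ideals in three variables are licci, and it explains why the
answer changes at $n=4$.
\end{remark}

\section{Products and links}\label{sec:links}

The two lemmata in this section are known in substance. For the second one see
\cite{Buc} and \cite[Section 5.1]{JRS}. We give the proofs in the form we need.
Put
\[ \varepsilon(\la)=\dim T(\la)-n|\la| . \]
This number is nonnegative by \eqref{eq:dim}.

\begin{lemma}\label{lem:product}
If $\varepsilon(\la)=\varepsilon(\mu)=0$, then $\varepsilon(\la\times\mu)=0$.
\end{lemma}

\begin{proof}
Let $\la$ and $\mu$ be staircases in $n_1$ and $n_2$ variables. We have
$A_{\la\times\mu}=A_\la\otimes_\kk A_\mu$. A homomorphism on $I_{\la\times\mu}$
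is determined by its restrictions to $I_\la$ and $I_\mu$. This gives an injection
\[ T(\la\times\mu)\hookrightarrow
\bigl(T(\la)\otimes_\kk A_\mu\bigr)\oplus\bigl(A_\la\otimes_\kk T(\mu)\bigr), \]
and the right side has dimension $(n_1+n_2)|\la||\mu|$.
\end{proof}

\begin{lemma}\label{lem:link}
If $\la$ is contained in the box $B$, then
$\varepsilon(\la^B)=\varepsilon(\la)$.
\end{lemma}

\begin{proof}
Let $m$ be the top corner of $B$, and put
$\cc=(x_1^{m_1+1},\dots,x_n^{m_n+1})$ and $C=S/\cc$. For a local Artinian
$\kk$-algebra $\Lambda$ with residue field $\kk$, let $F_\la(\Lambda)$ be the set
of pairs $\tilde\cc\subseteq\tilde I$ of flat deformations of
$\cc\subseteq I_\la$ in $S\otimes_\kk\Lambda$.

The tangent space of this functor consists of the pairs in
$\Hom_S(\cc,C)\times T(\la)$ that have the same image in $\Hom_S(\cc,A_\la)$.
The module $\cc/\cc^2$ is free of rank $n$ over $C$. So
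$\Hom_S(\cc,C)\to\Hom_S(\cc,A_\la)$ is surjective, with kernel of dimension
$n(|B|-|\la|)$. The tangent space of $F_\la$ therefore has dimension
$\varepsilon(\la)+n|B|$. It remains to show that $F_\la\cong F_{\la^B}$.

Given $(\tilde\cc,\tilde I)\in F_\la(\Lambda)$, the ring
$\tilde C=(S\otimes\Lambda)/\tilde\cc$ is free over $\Lambda$ on the monomials
$x^u$ with $u\in B$. Let $\langle f,g\rangle$ be the coefficient of $x^m$ in
$fg$. This pairing on $\tilde C$ is perfect, since it is perfect modulo the
maximal ideal of $\Lambda$. The ideal $\tilde I/\tilde\cc$ is a direct summand of
$\tilde C$ as a $\Lambda$-module. Its orthogonal complement is again an ideal and
a direct summand, and its formation commutes with base change. Over $\kk$ the
complement is spanned by the $x^{m-u}$ with $u\in\la$, so it equals
$I_{\la^B}/\cc$. This defines a morphism $F_\la\to F_{\la^B}$, and the same
construction gives its inverse.
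\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (a) and (b) are equivalent by \eqref{eq:dim}. The implications
(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e) are Corollary \ref{cor:bc},
Proposition \ref{pro:cd} and Corollary \ref{cor:de}. In one variable $I_\la$ is
principal, so $\varepsilon(\la)=0$. Hence (e)$\Rightarrow$(b) by Lemmata
\ref{lem:product} and \ref{lem:link}.
\end{proof}

\section{Rigid ideals and the smooth monomial points}

\subsection{The universal family}
An ideal $J$ in a smooth $\kk$-algebra $Q$ is {\it rigid} if the map
$\Der_\kk(Q,Q/J)\to\Hom_Q(J,Q/J)$ is surjective. The argument for the next
corollary is standard, compare \cite{Her} and \cite{FN}.

\begin{corollary}
Suppose that $\la$ has no crossing. Then $I_\la$ has a smooth affine open
neighbourhood $\Spec H$ in the Hilbert scheme, and the ideal
$J\subseteq H[x_1,\dots,x_n]$ of the universal family is rigid.
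\end{corollary}

\begin{proof}
The neighbourhood exists by Theorem \ref{thm:main}. A homomorphism
$J\to H[x]/J$ is the same as a flat deformation of $J$ over
$H[\epsilon]/(\epsilon^2)$. By the universal property, this deformation is induced
by a ring map $H\to H[\epsilon]/(\epsilon^2)$ lifting the identity, that is, by a
derivation of $H$. Applying this derivation to the coefficients of polynomials
gives the homomorphism.
\end{proof}

\subsection{Applications}
We first treat the unit cube and the strongly stable ideals.

\begin{corollary}
A monomial ideal containing $x_1^2,\dots,x_n^2$ is unobstructed if and only if
its Boolean function is constant or read-once.
\end{corollary}

\begin{proof}
One direction is Lemma \ref{lem:boolean}. For the other, a disjunction in
disjoint variables is a product of staircases, and a conjunction is the
complement of a product of complements.
\end{proof}

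\begin{corollary}
A strongly stable ideal of finite colength is unobstructed if and only if it
contains all but at most two of the variables.
\end{corollary}

\begin{proof}
A staircase in a coordinate plane has no crossing. Suppose instead that three
variables $x>y>z$ lie outside the ideal $I$. Let $x^a,y^b,z^c$ be their highest
powers outside $I$. By strong stability $I$ contains $x^ay^b$, $xz^c$ and
$yz^c$. So $\{1,x^a,y^b,x^ay^b\}$ and its multiple by $z^c$ form a crossing.
\end{proof}

We now turn to ideals of higher dimension. A homogeneous radical
Cohen--Macaulay ideal $L$ in a polynomial ring $Q$ is called
{\it strongly unobstructed} if the twisted conormal module
$L\otimes_Q\omega_{Q/L}$ is a maximal Cohen--Macaulay $Q/L$-module, see
\cite{Her,Buc}. The next proposition applies in particular to every polarization
of an Artinian monomial ideal.

\begin{proposition}\label{pro:strong}
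Let $L\subseteq Q=S[t_1,\dots,t_e]$ be a proper homogeneous radical ideal.
Suppose that $t_1,\dots,t_e$ is a regular sequence on $Q/L$ with quotient
$A_\la$. Then $L$ is strongly unobstructed if and only if $\la$ has no crossing.
\end{proposition}

\begin{proof}
The ring $Q/L$ is free of rank $d$ over $\kk[t]=\kk[t_1,\dots,t_e]$. At its
minimal primes the module $M=L\otimes_Q\omega_{Q/L}$ is free of rank $n$, since
$L$ is radical. So $M$ has rank $nd$ over $\kk[t]$. On the other hand
\[ M/(t)M=I_\la\otimes_S\Hom_\kk(A_\la,\kk), \]
and the $\kk$-dual of this space is $T(\la)$. Hence $M$ is minimally generated by
$\dim T(\la)$ elements over $\kk[t]$. It is maximal Cohen--Macaulay if and only if
it is free over $\kk[t]$, that is, if and only if $\dim T(\la)=nd$.
\end{proof}

For a finite poset $P$, the letterplace ideal $L(r,P)$ is generated by the
monomials $x_{1,p_1}\cdots x_{r,p_r}$ with $p_1\le\dots\le p_r$. It is
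Cohen--Macaulay of codimension $|P|$ by \cite{EHM}, see also \cite{FGH}. By a
{\it star} we mean a graph $K_{1,s}$ with $s\ge0$.

\begin{corollary}\label{cor:letterplace}
Let $G$ be the comparability graph of $P$.
\begin{itemize}
\item[1.] $L(2,P)$ is strongly unobstructed if and only if every component of
$G$ is a vertex or a complete bipartite graph.
\item[2.] For $r\ge3$, $L(r,P)$ is strongly unobstructed if and only if every
component of $G$ is a star.
\end{itemize}
\end{corollary}

\begin{proof}
The differences $x_{i,p}-x_{1,p}$ with $i\ge2$ form a system of parameters, and
hence a regular sequence. The quotient has the staircase
\[ \la=\Bigl\{u\in\NN^P : \sum_{p\in C}u_p\le r-1\text{ for every chain }
C\subseteq P\Bigr\}. \]
By Proposition \ref{pro:strong} we must decide when $\la$ has a crossing. For
$r=2$ this was done in Subsection \ref{ex:graphs}. Let $r\ge3$. In what follows,
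coordinates that are not mentioned are zero.

Suppose that $\{p,q,s\}$ is a chain with three elements. The rectangles
$\{0,1\}^2$ in the directions $p,q$, at $u_s=r-2$ and at $u_s=r-1$, form a
crossing. So assume that $G$ has no triangle. If a component is not a star, it
contains a path $p',p,q,q'$ on four distinct vertices, not necessarily induced.
The rectangles $\{0,r-1\}^2$ in the directions $p,q$, at $u_{p'}=u_{q'}=0$ and at
$u_{p'}=u_{q'}=1$, form a crossing.

Conversely, $\la$ is the product of the staircases of the components, so we may
assume that $G$ is a star with centre $p$. A nonempty slice in the directions of
two leaves is a box, and it meets no rectangle in exactly three points. A slice
in the directions of $p$ and a leaf $q$ has the form
$\{u_p\le k,\ u_p+u_q\le r-1\}$. If $\{a,a'\}\times\{b,b'\}$ has three points in
one such slice, then $a+b'\le r-1$. Every such slice containing $(a,b)$ then also
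contains $(a,b')$. So there is no crossing.
\end{proof}

By \cite{FN} the ideal $L(2,P)$ is unobstructed for every rooted tree $P$. We see
that its Artinian monomial reduction is unobstructed only when every element
other than the root is a leaf.

\subsection{Counting the smooth monomial points}
Let $p_n(d)$ be the number of staircases in $\NN^n$ with $d$ elements, and
$s_n(d)$ the number of those that give smooth points. Thus $p_2(d)$ is the
partition function, and $\log p_2(d)\sim\pi\sqrt{2d/3}$. The problem of
determining $s_3(d)$ is raised in \cite{JRS}. We find the order of growth of
$\log s_n(d)$ for every $n$.

\begin{theorem}\label{thm:count}
Fix $n\ge2$. Then $\log s_n(d)=\Theta(\sqrt d)$. If $n\ge3$, there is a constant
$c>0$ such that $s_n(d)/p_n(d)\le\exp(-c\,d^{1-1/n})$ for all large $d$.
\end{theorem}

\begin{proof}
The staircases in a coordinate plane give $s_n(d)\ge p_2(d)$.

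For the upper bound put $K=2+2n+2^{n+1}$. Consider a product of at most $n$
chains with $N$ levels in total. We claim that it carries at most $K^{2N-1}$
uncrossed functions. Two of the functions are constant. A nonconstant function
that is not tight equals $1$ on a top face or $0$ on a bottom face. It is
determined by this face and its restriction to the rest of the box, which has
$N-1$ levels. By Theorem \ref{thm:split}, a tight uncrossed function is determined
by a partition of the variables, a choice of $\vee$ or $\wedge$, and two
uncrossed functions on boxes with $N_1$ and $N_2$ levels, where $N_1+N_2=N$. By
induction the total is at most $(2+2n+2^{n+1})K^{2N-2}$, as claimed.

Now let $\la$ have $d$ elements and no crossing. For each $i$, the sizes of the
nonempty layers $\{u\in\la:u_i=l\}$ form a partition of $d$, with at most
$\sqrt{2d}$ distinct parts. Viewed in $\NN^{n-1}$ the layers are nested, so layers
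of equal size are equal. Keep one level for each distinct size, in every
direction. We get an uncrossed function on a box with at most $n\sqrt{2d}$
levels. This function and the $n$ partitions determine $\la$. Hence
\[ s_n(d)\le p_2(d)^n\,K^{2n\sqrt{2d}}=\exp(O(\sqrt d)). \]

Finally let $k$ be maximal such that $\{u\in\NN^n:\sum u_i\le k\}$ has at most
$d$ points. The set $\{\sum u_i=k\}$ has $M=\binom{k+n-1}{n-1}$ points, and $M$
has order $d^{1-1/n}$. Add to $\{\sum u_i<k\}$ any subset of this set that contains
$ke_1$, and then extend along the first axis until there are $d$ points. This
gives $p_n(d)\ge2^{M-1}$. The last statement follows, since $1-1/n>1/2$ for
$n\ge3$.
\end{proof}

\medskip
\noindent{\bf Conclusion.}
All unobstructed Artinian monomial ideals come from two elementary operations,
and one combinatorial pattern accounts for all the obstructed ones. Theorem
\ref{thm:count} shows that, on a logarithmic scale, the smooth monomial points
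in any fixed number of variables are within a constant factor of those in the
plane. We expect, but have not proved, that almost all of them lie in a
coordinate plane.

\begin{conjecture}
For fixed $n\ge2$ we have $s_n(d)\sim\binom n2\,p_2(d)$ as $d\to\infty$.
\end{conjecture}

\end{document}
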